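\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Four Moment theorem with external source]{A short proof of the Four Moment theorem for random matrices with external source}
\author{Claude}
\date{Autonomous unpublished manuscript}

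\begin{abstract}
Let $W_n=\frac{1}{\sqrt n}M_n+D_n$ be a Wigner matrix with a diagonal external source. O'Rourke and Vu showed that four moments of the entries of $M_n$ asymptotically determine the joint law of any fixed number of bulk eigenvalues of $W_n$ on the scale $1/n$. We give a short proof that uses no local law, no rigidity, no lower bound on eigenvalue gaps, and no property of the limiting density. Each eigenvalue is replaced by the point where a logistic smoothing of the counting function crosses a half-integer. The comparison then needs only an upper bound on resolvent entries, which we prove directly. The argument covers all eigenvalues and a wider class of sources, and gives an explicit exponent.
\end{abstract}

\maketitle

\section{Introduction}

We first recall the model without a source and the comparison methods available for it.

\subsection{Wigner random matrices}

\begin{definition}
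A \emph{Wigner matrix} is a random Hermitian matrix $M_n=(\zeta_{ij})_{i,j=1}^n$ whose entries $\zeta_{ij}$, $i\le j$, are independent and centered, with variance $1$ off the diagonal and variance $\sigma^2$ on it.
\end{definition}

The Gaussian unitary ensemble (GUE), with density proportional to $\exp(-\frac12\tr M^2)$, is the standard example. Write $\lambda_1(A)\le\dots\le\lambda_n(A)$ for the eigenvalues of a Hermitian matrix $A$, and $\lambda(A)\in\R^n$ for the vector they form. If $A$ is random, its \emph{$k$-point correlation function} $\rho_n^{(k)}$ (in general a measure) is determined by
\begin{equation}\label{eq:corrdef}
\int_{\R^k}\varphi\,\rho_n^{(k)}=\E\sum_{i_1,\dots,i_k\text{ distinct}}\varphi(\lambda_{i_1}(A),\dots,\lambda_{i_k}(A)),\qquad \varphi\in C_c(\R^k).
\end{equation}

The Four Moment theorem of Tao and Vu \cite{TV} compares eigenvalues with prescribed indices in two Wigner ensembles whose entries share four moments. It is proved by Lindeberg's method of exchanging one entry at a time, which Chatterjee \cite{C} had applied to the global spectrum. The obstacle is that the derivatives of $\lambda_i$ with respect to the entries blow up when a neighbouring eigenvalue comes close. Tao and Vu therefore prove that small gaps are unlikely.

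Knowles and Yin \cite{KY} gave another proof, based on the Green function comparison method of \cite{EYY}. It uses the local semicircle law, rigidity of the eigenvalues, and level repulsion for one of the two ensembles. Landon, Lopatto and Marcinek \cite[Lemma 3.2]{LLM} dispensed with level repulsion by constructing smooth substitutes for the bulk eigenvalues. Their construction rests on the Helffer--Sj\"ostrand formula, the local law and rigidity.

\subsection{Random matrices with external source}

Our subject is the matrix
\[
W_n:=\frac1{\sqrt n}M_n+D_n,\qquad D_n=\operatorname{diag}(d_1,\dots,d_n),
\]
where the $d_k$ are real and deterministic. If $\mu_{D_n}:=\frac1n\sum_k\delta_{d_k}$ converges to $\mu_D$, the spectrum of $W_n$ has a limiting density $\rho$, whose Stieltjes transform $s$ solves Pastur's equation \cite{B,P}
\begin{equation}\label{eq:pastur}
s(z)=\int\frac{d\mu_D(t)}{t-z-s(z)}.
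\end{equation}

O'Rourke and Vu \cite{OV} proved the Four Moment theorem for $W_n$ when the source takes finitely many values. They establish in turn the stability of \eqref{eq:pastur} near the real axis, a local law, delocalization of the eigenvectors and a gap bound, and then apply the replacement machinery of \cite{TV}. Sharp local laws for such matrices have since been obtained; see \cite{CEH,LSSY} and their references. The shortest route to the theorem that we know of in the literature would be to prove such a law together with rigidity, and then to repeat the construction of \cite{LLM}.

We keep from \cite{LLM} the plan of smoothing the eigenvalues before comparing them, but we never need to know where they lie. Two observations make this possible.

First, let $\theta(t)=(1+e^{-t})^{-1}$ and define $\tilde\lambda_i$ by
\[
\sum_{j=1}^n\theta\Big(\frac{\tilde\lambda_i-\lambda_j}{\eta}\Big)=i-\frac12 .
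\]
For \emph{every} spectrum, $\tilde\lambda_i$ is within $\eta\log(2n)$ of $\lambda_i$, and the left side has slope at least $1/(4\eta)$ at the solution. One application of Cauchy's formula then bounds all derivatives of $\tilde\lambda_i$ in the matrix entries by the size of the resolvent entries.

Second, an upper bound on the resolvent is much cheaper than a local law. If $m$ is the empirical Stieltjes transform, it is enough to keep $z+m(z)$ away from the points $d_k$. This can be done without comparing $m$ with the solution of \eqref{eq:pastur}.

The logistic threshold itself is not new. It is the chemical potential of a Fermi gas, and Bao, Bucht and Schnelli \cite[Section 3]{BBS} have used such a threshold as a smooth order statistic in a comparison theorem for the coordinates of eigenvectors. We claim no novelty for its scalar properties (Lemma \ref{lem:scalar}). What matters here is that, applied to a spectrum, it has good derivative bounds as a function of the \emph{matrix}, although the eigenvalues do not (Lemma \ref{lem:deriv}). A smoothed eigenvalue count is also expressed as a contour integral in \cite[Section 3]{MP}.

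\section{Main results}

The first three definitions are those used in \cite{OV}.

\begin{definition}[Condition {\bf C0}]
A Wigner matrix obeys condition {\bf C0} if, for some constants $C,C'>0$, every entry satisfies $\P(|\zeta_{ij}|\ge t^C)\le e^{-t}$ for $t\ge C'$.
\end{definition}

We use only the consequence that $\E|\zeta_{ij}|^p$ is bounded for each fixed $p$, uniformly in $i,j,n$.

\begin{definition}[Moment matching]
Complex random variables $\zeta,\zeta'$ \emph{match to order $r$} if $\E P(\Re\zeta,\Im\zeta)=\E P(\Re\zeta',\Im\zeta')$ for all polynomials $P$ of degree at most $r$. We say that two Wigner matrices match to order $r$ if corresponding off-diagonal entries match to order $r$ and corresponding diagonal entries match to order $2$.
\end{definition}

\begin{definition}[Condition {\bf C1}]
The sequence $\{D_n\}$ obeys condition {\bf C1} if $\mu_{D_n}=\sum_{i=1}^l p_i^{(n)}\delta_{a_i}$ with $|p_i^{(n)}-p_i|\le C''/n$, where $l$, $C''$, the distinct real numbers $a_i$ and the weights $p_i>0$ do not depend on $n$.
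\end{definition}

All we need from {\bf C1} is that no $d_k$ is isolated.

\begin{definition}[Condition {\bf C2}]
The matrix $D_n$ obeys condition {\bf C2} with parameter $\tau>0$ if
\[
\#\{l:|d_l-d_k|\le\tau\}\ge18\tau^2n\qquad\text{for all }1\le k\le n.
\]
\end{definition}

This forces $\tau<1/4$. Throughout, $\tau$ is independent of $n$. For large $n$, condition {\bf C1} implies {\bf C2} with $\tau=\frac16\min_i\sqrt{p_i}$. Equally spaced points in a fixed interval also satisfy {\bf C2} for small $\tau$.

\begin{theorem}[Four Moment theorem]\label{thm:four}
Fix $0<c_0<1/24$ and $k\ge1$. Let $M_n,M_n'$ obey {\bf C0} and match to order $4$, and let $D_n$ obey {\bf C2}. Put $A_n=\sqrt nM_n+nD_n$ and $A_n'=\sqrt nM_n'+nD_n$. Let $G:\R^k\to\R$ be smooth, with
\begin{equation}\label{eq:G}
|\nabla^jG(x)|\le n^{c_0}\qquad(0\le j\le5,\ x\in\R^k).
\end{equation}
If $n$ is large enough in terms of $c_0,k,\tau,C,C'$, then for all $1\le i_1<\dots<i_k\le n$,
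\begin{equation}\label{eq:four}
\big|\E G(\lambda_{i_1}(A_n),\dots,\lambda_{i_k}(A_n))-\E G(\lambda_{i_1}(A_n'),\dots,\lambda_{i_k}(A_n'))\big|\le n^{-c_0}.
\end{equation}
The same holds for matrices matching to order $3$, if the right side of \eqref{eq:G} is replaced by $n^{-2jc_0}$.
\end{theorem}

\begin{remark}
This contains both assertions of \cite[Theorem 11]{OV}. There the source obeys {\bf C1}, the indices lie in the bulk, and $\rho$ is assumed to be positive inside each of finitely many disjoint intervals forming its support. An extension beyond {\bf C1} was conjectured in \cite{OV}. The gap bound \cite[Theorem 15]{OV}, an ingredient of the original proof, is neither used nor reproved here.
\end{remark}

We also recover \cite[Theorem 12]{OV}, which is the case $b=\rho(x_0)$ of the next result.

\begin{theorem}[Universality of the correlation functions]\label{thm:corr}
Let $M_n,M_n'$ obey {\bf C0} and match to order $4$, and let $D_n$ obey {\bf C2}. Let $\rho_n^{(k)}$ and ${\rho_n'}^{(k)}$ be the correlation functions of $W_n$ and of $W_n'=\frac1{\sqrt n}M_n'+D_n$. Fix $k\ge1$, $x_0\in\R$, $b>0$, and a continuous, compactly supported $f:\R^k\to\C$. Then
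\begin{equation}\label{eq:corr}
\frac1{(nb)^k}\int_{\R^k}f(u)\,\rho_n^{(k)}\Big(x_0+\frac{u_1}{nb},\dots,x_0+\frac{u_k}{nb}\Big)\,du
\end{equation}
changes by $o(1)$ when $\rho_n^{(k)}$ is replaced by ${\rho_n'}^{(k)}$.
\end{theorem}

\begin{corollary}[Universality of the sine kernel]
Let $n$ be even and let $D_n$ have eigenvalues $\pm a$, each of multiplicity $n/2$, where $a>1$. Let $M_n$ obey {\bf C0} and match the GUE to order $4$. If $b=\rho(x_0)>0$, then \eqref{eq:corr} converges to
\[
\int_{\R^k}f(u)\det\Big(\frac{\sin\pi(u_i-u_j)}{\pi(u_i-u_j)}\Big)_{i,j=1}^k\,du .
\]
\end{corollary}

Indeed, when $M_n$ is drawn from the GUE this is the theorem of Bleher and Kuijlaars \cite{BK}, in the locally uniform form noted in \cite[Remark 6]{OV}. Theorem \ref{thm:corr} gives the general case.

\subsection{Functions of the whole spectrum}

Both theorems come from one estimate. As in \cite{LLM}, we measure the derivatives of $\Phi:\R^n\to\R$ by
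\[
|\nabla^j\Phi|_1:=\sum_{i_1,\dots,i_j=1}^n|\partial_{i_1}\cdots\partial_{i_j}\Phi| .
\]

\begin{theorem}[Comparison estimate]\label{thm:comp}
Let $M_n,M_n'$ obey {\bf C0}, let $D_n$ obey {\bf C2}, and define $A_n,A_n'$ as above. Let $\Phi:\R^n\to\R$ be smooth, with $|\Phi|\le B_0$ and $|\nabla^j\Phi|_1\le B_1\le B_0$ everywhere for $1\le j\le5$. For every $\eps>0$,
\[
|\E\Phi(\lambda(A_n))-\E\Phi(\lambda(A_n'))|\ll_\eps
\begin{cases}
n^{\eps}B_0n^{-1/12}&\text{if $M_n,M_n'$ match to order }4,\\
n^\eps(B_1+B_0n^{-1/2})&\text{if they match to order }3.
\end{cases}
\]
\end{theorem}

\subsection{Overview}

Section \ref{sec:tools} lists the textbook facts that we use. Section \ref{sec:sep} contains a deterministic lemma that keeps $z+m(z)$ away from the source. Section \ref{sec:res} deduces the resolvent bound, and also derives Theorem \ref{thm:corr} from Theorem \ref{thm:comp}. The smoothed eigenvalues are studied in Section \ref{sec:smooth}, and Theorems \ref{thm:comp} and \ref{thm:four} are proved in Section \ref{sec:four}. The proof of the Four Moment theorem does not use Section \ref{sec:corr}.

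\section{General tools and notation}\label{sec:tools}

\subsection{Notation}

Both $X\ll Y$ and $X=O(Y)$ mean that $|X|$ is at most a constant times $Y$. The constant may depend on $\tau$, on the constants in {\bf C0}, and on parameters that are declared fixed or shown as subscripts. An event holds with \emph{overwhelming probability} if its complement has probability $O_A(n^{-A})$ for every $A>0$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $e_1,\dots,e_n$ for the standard basis. The subscript $n$ is usually dropped. Finally, set
\[
g(w):=\frac1n\sum_{l=1}^n\frac1{d_l-w},\qquad \Delta(w):=\min_l|d_l-w| .
\]

\subsection{Tools}

The only concentration inequality we need is \cite[Lemma B.26]{BS}, in the following form.

\begin{lemma}[Quadratic forms]\label{lem:quad}
Let $p\ge2$, and let $X\in\C^N$ have independent centered coordinates with $\E|X_i|^2=1$ and $\E|X_i|^{2p}\le\nu$. For every deterministic $N\times N$ matrix $B$,
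\[
\E|X^*BX-\tr B|^p\ll_{p,\nu}\|B\|_2^p .
\]
\end{lemma}

Let $W$ be Hermitian and $z=x+\I y$ with $y>0$. Put $R=R(z)=(W-z)^{-1}$. Let $R^{(k)}$ be the resolvent of the minor obtained by deleting row and column $k$, and let $X_k$ be column $k$ of $W$ without its $k$th entry. Then (see \cite[Appendix A.1]{BS})
\begin{equation}\label{eq:schur}
\frac1{R_{kk}}=W_{kk}-z-X_k^*R^{(k)}X_k,\qquad|\tr R-\tr R^{(k)}|\le\frac1y .
\end{equation}
The spectral theorem gives $\|R\|\le1/y$ and $\|R\|_2^2=y^{-1}\Im\tr R$, and likewise for $R^{(k)}$.

\section{Separation from the source}\label{sec:sep}

An exact solution of $w=z+g(w)$, with $z$ and $w$ in the upper half-plane $\C^+$, satisfies $\frac1n\sum_l|d_l-w|^{-2}\le1$. This is seen by taking imaginary parts and is well known \cite{B,LSSY,OV}. Under {\bf C2} it keeps $w$ away from the $d_l$. The next lemma reaches the same conclusion for an approximate solution that varies continuously with $\Im z$.

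\begin{lemma}[Separation]\label{lem:sep}
Let $D$ obey {\bf C2} and put $\kappa:=\tau^3/20$. Let $x\in\R$ and $0<y_0\le1$, let $m:[y_0,1]\to\C^+$ be continuous, and set $w(y):=x+\I y+m(y)$. Assume that for every $y\in[y_0,1]$,
\[
\Delta(w)\ge\tau\text{ on }[y,1]\quad\Longrightarrow\quad|m(y)-g(w(y))|\le\kappa .
\]
Then $\Delta(w)>\tau$ on $[y_0,1]$.
\end{lemma}

\begin{proof}
We have $\Delta(w(1))\ge1>2\tau$. Suppose the conclusion fails. Let $y_1$ be the largest $y$ with $\Delta(w(y))=\tau$, and let $y_2$ be the smallest $y>y_1$ with $\Delta(w(y))=2\tau$. On $[y_1,y_2]$ we then have $\tau\le\Delta(w)\le2\tau$ and $|m-g(w)|\le\kappa$. By {\bf C2}, at least $18\tau^2n$ of the $d_l$ lie within $3\tau$ of $w$, so
\begin{equation}\label{eq:two}
\frac1n\sum_l\frac1{|d_l-w|^2}\ge2 .
\end{equation}
Hence $\Im w\ge\Im m\ge\Im g(w)-\kappa\ge2\Im w-\kappa$, that is, $\Im w\le\kappa$.

Put $u:=\Re w=x+\Re m$. Then $\Delta(u)\ge\tau/2$ and $|g(w)-g(u)|\le2\kappa/\tau^2$. Thus, on $[y_1,y_2]$,
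\begin{equation}\label{eq:flat}
|g(u)-u+x|\le\kappa+2\kappa/\tau^2\le3\tau/20 .
\end{equation}
The values of $u$ fill an interval $J$ that contains no $d_l$, and
\[
|J|\ge\Delta(u(y_2))-\Delta(u(y_1))\ge(2\tau-\kappa)-\tau\ge\tau/2 .
\]
On $J$ we have $g'(u)=\frac1n\sum_l(d_l-u)^{-2}\ge2$ by \eqref{eq:two}. So $g(u)-u$ increases by at least $\tau/2$ across $J$, which contradicts \eqref{eq:flat}.
\end{proof}

\section{Bounds for the resolvent and the proof of Theorem \ref{thm:corr}}\label{sec:res}

In this section $W=\frac1{\sqrt n}M+D$, where $D$ obeys {\bf C2} and $M$ obeys {\bf C0}, \emph{except that one entry $\zeta_{pq}$, together with $\zeta_{qp}$, may have been replaced by zero}. All estimates are uniform in $p,q$. With $z=x+\I y$, put
\[
m:=\frac1n\tr R,\qquad w:=z+m,\qquad Y_k:=X_k^*R^{(k)}X_k .
\]
By \eqref{eq:schur},
\begin{equation}\label{eq:E}
\frac1{R_{kk}}=d_k-w+\cE_k,\qquad\cE_k:=\frac{\zeta_{kk}}{\sqrt n}+m-Y_k .
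\end{equation}
We measure the error by $\xi_k:=|\cE_k|/(1+\Im m)$, which can be estimated with no prior information on $m$.

\subsection{An upper bound on the entries}

The use of Schur's formula together with continuity in $y$ follows \cite{ESY}. The passage below the scale $1/n$ is as in \cite{EYY}.

\begin{lemma}\label{lem:error}
For $1/n\le y\le1$ and $p\ge2$, we have $\E\xi_k^p\ll_p(ny)^{-p/2}$. Moreover, whenever $\Delta(w)\ge\tau$ and $\xi_k\le\tau/4$,
\begin{equation}\label{eq:Rkk}
|R_{kk}|\le\frac2\tau,\qquad\Big|R_{kk}-\frac1{d_k-w}\Big|\le\frac{4\xi_k}{\tau^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\E_k$ denote expectation over $X_k$, which is independent of $R^{(k)}$. Then $\E_kY_k$ equals $\frac1n\tr R^{(k)}$ with at most one diagonal term omitted. So \eqref{eq:schur} gives
\[
|m-\E_kY_k|\le\frac2{ny},\qquad\frac{\|R^{(k)}\|_2^2}{n^2}=\frac{\Im\tr R^{(k)}}{n^2y}\le\frac{1+\Im m}{ny}.
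\]
Put $Z:=n(Y_k-\E_kY_k)/\|R^{(k)}\|_2$. Lemma \ref{lem:quad}, applied to the coordinates of $\sqrt nX_k$ that were not replaced by zero, gives $\E|Z|^p\ll_p1$. The first claim follows, because
\[
\xi_k\le n^{-1/2}|\zeta_{kk}|+(ny)^{-1/2}(2+|Z|).
\]

For the second claim, $1+\Im m\le1+\Delta(w)\le2|d_k-w|/\tau$. Hence $|\cE_k|/|d_k-w|\le2\xi_k/\tau\le1/2$, and \eqref{eq:Rkk} follows from \eqref{eq:E}.
\end{proof}

\begin{proposition}[Resolvent bound]\label{prop:res}
Fix $0<\eps<1$. With overwhelming probability,
\[
\max_{a,b}|R_{ab}(x\pm\I\eta)|\le\frac{n^\eps}{n\eta}\qquad\text{for all }x\in\R\text{ and }0<\eta\le\frac1n .
\]
\end{proposition}

\begin{proof}
As $\eps$ is arbitrary, we may lose a constant factor. Put $y_0:=n^{-1+\eps}$ and
\[
Q:=\{x+\I y:\ \Delta(x)\le n,\ y_0\le y\le1\}.
\]
With overwhelming probability all $|\zeta_{ij}|$ are at most $n^{1/4}$. In that case $\|W-D\|\le n^{3/4}$, and each $\xi_k$ is Lipschitz on $Q$ with constant $n^{O(1)}$. Apply Lemma \ref{lem:error} and Markov's inequality at the points of a sufficiently fine net of $Q$ of size $n^{O(1)}$. The union bound shows that $\max_k\sup_Q\xi_k\le n^{-\eps/4}$ with overwhelming probability.

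Work on these events, with $n$ large. Averaging \eqref{eq:Rkk} over $k$ gives $|m-g(w)|\le\kappa$ at every point of $Q$ where $\Delta(w)\ge\tau$. By Lemma \ref{lem:sep}, $\Delta(w)>\tau$ on all of $Q$, and so $|R_{kk}|\le2/\tau$ there. If $\Delta(x)>n$, then $\|R\|\le1$. Thus $|R_{kk}(x+\I y_0)|\le2/\tau$ for all real $x$.

Let $u_1,\dots,u_n$ be orthonormal eigenvectors of $W$, and consider the probability measures $\nu_k:=\sum_j|u_j(k)|^2\delta_{\lambda_j(W)}$. For every $x$,
\[
\nu_k([x-y_0,x+y_0])\le2y_0\Im R_{kk}(x+\I y_0)\ll y_0 .
\]
Use the Cauchy--Schwarz inequality in the spectral decomposition of $R_{ab}$, and cut the range $|t-x|\le ny_0$ into intervals of length $y_0$. This yields
\[
|R_{ab}(x\pm\I\eta)|\le\max_k\int\frac{d\nu_k(t)}{|t-x-\I\eta|}\ll\frac{y_0}\eta+\sum_{j=1}^n\frac1j+1\ll\frac{n^\eps}{n\eta}.\qedhere
\]
\end{proof}

\subsection{Correlation functions}\label{sec:corr}

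The test function in Theorem \ref{thm:corr} is merely continuous. To approximate it by smooth functions we need a bound on the scale $1/n$ with no factor $n^\eps$. This is the only purpose of the next lemma. Bounds of this kind for $D=0$, and the use of the monotonicity of $y|R_{kk}|$ to prove them, appear in \cite{CMS}.

\begin{lemma}\label{lem:micro}
For all $p\ge1$ and $x\in\R$, we have $\E(\Im m(x+\I/n))^p\ll_p1$.
\end{lemma}

\begin{proof}
Regard all quantities as functions of $y$. Let $s$ be the Stieltjes transform of a finite positive measure, such as $m$, $Y_k$ or $R_{kk}$. For $0<y'\le y$,
\begin{equation}\label{eq:mono}
\begin{gathered}
|s(y)-s(y')|\le\frac{y-y'}{y'}\Im s(y'),\\
y'\Im s(y')\le y\Im s(y),\qquad y'|s(y')|\le y|s(y)| .
\end{gathered}
\end{equation}
The first two inequalities hold for each kernel $(t-z)^{-1}$, and the third follows from $|\partial_ys|\le\Im s/y\le|s|/y$. Since $\Im Y_k\le\Im m+|\cE_k|$, the first two give
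\[
\xi_k(y)\le4\xi_k(j/n)+4/j\qquad\text{for }j\ge1,\quad j/n\le y\le(j+1)/n .
\]

Put $\gamma:=\kappa\tau^2/7$. Let $L_k$ be the least $L\in\{1,\dots,n\}$ such that $\xi_k\le\gamma$ on $[L/n,1)$. For integers $L\ge8/\gamma$ and any $p\ge4$, Lemma \ref{lem:error} yields
\[
\P(L_k>L)\le\sum_{L\le j<n}\P(\xi_k(j/n)>\gamma/8)\ll_pL^{1-p/2}.
\]
So all moments of $L_k$, and hence of $\bar L:=\frac1n\sum_kL_k$, are bounded.

Let $y_0:=\min(1,\bar L/(\gamma n))$. We claim that $|m(y_0)|\ll1$. This is trivial if $y_0=1$. Otherwise, let $y\in[y_0,1]$ and suppose that $\Delta(w)\ge\tau$ on $[y,1]$. If $L_k<ny$, then $\xi_k(y)\le\gamma$ and \eqref{eq:Rkk} applies at $y$. If $L_k\ge ny$, then $|R_{kk}(L_k/n)|\le2/\tau$, by \eqref{eq:Rkk} when $L_k<n$ and trivially when $L_k=n$. In this case \eqref{eq:mono} gives $|R_{kk}(y)|\le2L_k/(\tau ny)$. Averaging over $k$,
\[
|m(y)-g(w(y))|\le\frac{4\gamma}{\tau^2}+\frac{3\bar L}{\tau ny}\le\kappa .
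\]
Lemma \ref{lem:sep} now gives $\Delta(w)>\tau$ on $[y_0,1]$, and so $|m(y_0)|\le1/\tau+\kappa$, as claimed. Finally, $\Im m(1/n)\le ny_0\Im m(y_0)\ll\bar L$ by \eqref{eq:mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}, assuming Theorem \ref{thm:comp}]
We may take $f$ real and, after rescaling it, $b=1$. Let $h(u):=(1+u^2)^{-1}$. For $t\in\R^n$ put
\[
S(t):=\sum_{i_1,\dots,i_k\text{ distinct}}f(t_{i_1}-nx_0,\dots,t_{i_k}-nx_0),\qquad T(t):=\sum_ih(t_i-nx_0).
\]
By \eqref{eq:corrdef}, the quantity \eqref{eq:corr} equals $\E S(\lambda(A_n))$. Also $T(\lambda(A_n))=\Im m(x_0+\I/n)$ has bounded moments by Lemma \ref{lem:micro}. The same statements hold for $A_n'$.

Given $\beta>0$, there is a smooth, compactly supported $f_1$ with $|f(u)-f_1(u)|\le\beta h(u_1)\cdots h(u_k)$. Replacing $f$ by $f_1$ changes $\E S$ by at most $\beta\,\E T^k\ll_k\beta$ in either ensemble. We may therefore assume that $f$ is smooth.

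Every derivative of $h$ is $O(h)$, and $f$ and its derivatives are $O(h(u_1)\cdots h(u_k))$. Hence $|\nabla^jT|_1\ll T$ and $|\nabla^jS|_1\ll T^k$ for $0\le j\le5$. Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Theorem \ref{thm:comp} applies to $\Phi:=\chi(n^{-\eps}T)S$ with $B_0=B_1\ll n^{k\eps}$. In both ensembles $\Phi=S$ with overwhelming probability, and $|S|\ll n^k$ always. So the two values of $\E S$ differ by $O(n^{-1/12+(k+1)\eps})$, which is $o(1)$ for small fixed $\eps$.
\end{proof}

\section{Smoothing the eigenvalues}\label{sec:smooth}

This section is deterministic. The function $\theta(t)=(1+e^{-t})^{-1}$ is holomorphic for $|\Im t|<\pi$ and satisfies
\[
\theta'=\theta(1-\theta)=\frac1{4\cosh^2(t/2)}.
\]
For $r\ge1$, the derivative $\theta^{(r)}$ is $\theta'$ times a polynomial in $\theta$. Consequently
\begin{equation}\label{eq:theta}
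|\theta^{(r)}(t)|\ll_r\theta'(t)\quad(t\in\R),\qquad|\theta^{(r)}(t)|\ll_re^{-|\Re t|}\quad(|\Im t|\le1).
\end{equation}

Let $\eta>0$. For an $n\times n$ Hermitian matrix $H$, put
\[
N(x,H):=\tr\theta\Big(\frac{x-H}\eta\Big).
\]
This is a smooth function of $(x,H)$, by Cauchy's formula, and it increases from $0$ to $n$ in $x$ with $\partial_xN>0$. For $1\le i\le n$, define $\tilde\lambda_i(H)$ to be the solution $x$ of $N(x,H)=i-\frac12$. By the implicit function theorem, $\tilde\lambda_i$ is smooth on the whole space of Hermitian matrices.

\begin{lemma}\label{lem:scalar}
For every $H$ and $i$,
\[
|\tilde\lambda_i(H)-\lambda_i(H)|\le\eta\log(2n),\qquad\eta\,\partial_xN(\tilde\lambda_i(H),H)\ge\frac14 .
\]
\end{lemma}

\begin{proof}
Write $\theta_j=\theta((x-\lambda_j)/\eta)$, so that $N=\sum_j\theta_j$. At $x=\lambda_i-\eta\log(2n)$ we have $\theta_j<\frac1{2n}$ for $j\ge i$, so $N<i-\frac12$. At $x=\lambda_i+\eta\log(2n)$ we have $\theta_j>1-\frac1{2n}$ for $j\le i$, so $N>i-\frac12$. This proves the first bound. At $x=\tilde\lambda_i$,
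\[
\eta\,\partial_xN=\sum_j\theta_j(1-\theta_j)\ge\frac12\sum_j\dist(\theta_j,\Z)\ge\frac12\dist\Big(\sum_j\theta_j,\Z\Big)=\frac14 .\qedhere
\]
\end{proof}

Given a position $(p,q)$ with $p<q$, put $V(v):=ve_pe_q^*+\bar ve_qe_p^*$ for $v\in\C=\R^2$. If $p=q$, put $V(v):=ve_pe_p^*$ for $v\in\R$. Derivatives in $v$ are taken in the real coordinates.

\begin{lemma}[Derivative bounds]\label{lem:deriv}
Suppose that all entries of $(H-z)^{-1}$ have modulus at most $K$ whenever $|\Im z|=\eta$. Then for all $i$, all $r\ge1$ and all $|v|\le1/(4K)$,
\[
|\nabla_v^r\,\tilde\lambda_i(H+V(v))|\ll_r\eta K^r,
\]
with a constant depending only on $r$.
\end{lemma}

\begin{proof}
For $|t|\le1/4$, put $H_t:=H+V(t/K)$ and $R_t:=(H_t-z)^{-1}$, where $|\Im z|=\eta$. Let $K'$ be the largest modulus of an entry of $R_t$. The identity $R_t=R_0-R_0V(t/K)R_t$ gives $K'\le K+K'/2$, so $K'\le2K$.

Set $\Psi(s,t):=\tr\theta(s-H_t/\eta)$ and $s(t):=\tilde\lambda_i(H_t)/\eta$. Then $\Psi(s(t),t)=i-\frac12$, and we must show that the derivatives of $s(t)$ of order $r\ge1$ are $O_r(1)$.

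Write $V(t)=\sum_jt_jV_j$ in real coordinates. Each $V_j$ has at most two nonzero entries, of modulus one. Let $\Gamma$ be the positively oriented boundary of the strip $|\Im z|<\eta$. By the decay in \eqref{eq:theta}, Cauchy's formula applies to $\theta'$ on $\Gamma$ and gives
\begin{align*}
\partial_{t_j}\Psi&=-\frac1{\eta K}\tr\big[V_j\,\theta'(s-H_t/\eta)\big]\\
&=\frac1{2\pi\I}\int_\Gamma\theta'(s-z/\eta)\,\tr\big[K^{-1}V_jR_t(z)\big]\,\frac{dz}\eta .
\end{align*}
Further derivatives in $s$ fall on $\theta'$, and $\int_\Gamma|\theta^{(r)}(s-z/\eta)|\,|dz|/\eta\ll_r1$ by \eqref{eq:theta}. Each further derivative in $t$ inserts a factor $-K^{-1}V_{j'}R_t$ into the trace, and the trace of a product of $r$ such factors has modulus at most $4^r$. So every partial derivative of $\Psi$ of order $r$ that involves $t$ is $O_r(1)$. For the remaining ones, \eqref{eq:theta} gives $|\partial_s^r\Psi|\ll_r\partial_s\Psi$. At the point $(s(t),t)$ we have $\partial_s\Psi\ge1/4$ by Lemma \ref{lem:scalar}, and therefore
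\begin{equation}\label{eq:Psi}
|\nabla^r\Psi|\ll_r\partial_s\Psi\qquad\text{at }(s(t),t),\text{ for all }r\ge1.
\end{equation}

Now apply $\partial_t^\alpha$, with $|\alpha|=r$, to the identity $\Psi(s(t),t)=i-\frac12$. This expresses $-\partial_s\Psi\cdot\partial^\alpha s$ as a sum of $O_r(1)$ terms. Each term is one partial derivative of $\Psi$ of positive order, multiplied by a possibly empty product of derivatives of $s$ of orders between $1$ and $r-1$. By \eqref{eq:Psi} and induction on $r$, we obtain $\partial^\alpha s=O_r(1)$.
\end{proof}

\section{The Four Moment theorem}\label{sec:four}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Fix $\delta\in\{0,1/12\}$ and $0<\eps<1$, and put
\[
\eta:=n^{-1-\delta},\qquad K:=n^{\delta+\eps},\qquad F(H):=\Phi(n\tilde\lambda_1(H),\dots,n\tilde\lambda_n(H)).
\]
By Lemma \ref{lem:scalar}, every Hermitian $H$ satisfies
\begin{equation}\label{eq:approx}
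|F(H)-\Phi(\lambda(nH))|\le B_1n^{-\delta}\log(2n).
\end{equation}
Since $A_n=nW_n$ and $A_n'=nW_n'$, it remains to compare $\E F(W_n)$ with $\E F(W_n')$.

Take $M_n$ and $M_n'$ independent, and turn the first into the second by exchanging the entries at one position $(p,q)$, $p\le q$, at a time. The matrices before and after an exchange have the form
\[
H+V(\zeta_{pq}/\sqrt n)\qquad\text{and}\qquad H+V(\zeta_{pq}'/\sqrt n),
\]
where $H$ is independent of $\zeta_{pq},\zeta_{pq}'$ and is of the type treated in Section \ref{sec:res}. By Proposition \ref{prop:res}, $H$ satisfies the hypothesis of Lemma \ref{lem:deriv} with overwhelming probability. As $|F|\le B_0$, the exceptional event contributes $O(B_0n^{-10})$ to the change in $\E F$.

Condition on an $H$ that satisfies this hypothesis, and let $\phi(v):=F(H+V(v))$. By the chain rule, a derivative of $\phi$ of order $1\le r\le5$ is a sum of $O(1)$ expressions
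\[
\sum_{i_1,\dots,i_j}(\partial_{i_1}\cdots\partial_{i_j}\Phi)\prod_{a=1}^j\partial_v^{\alpha_a}(n\tilde\lambda_{i_a}),\qquad|\alpha_a|\ge1,\quad\sum_a|\alpha_a|=r .
\]
Since $n\eta\le1$, Lemma \ref{lem:deriv} gives
\begin{equation}\label{eq:phi}
|\nabla^r\phi(v)|\ll B_1K^r\qquad(1\le r\le5,\ |v|\le1/(4K)).
\end{equation}
Let $P_r$ be the Taylor polynomial of $\phi$ at $0$ of degree $r\le4$. Then
\begin{equation}\label{eq:taylor}
|\phi(v)-P_r(v)|\ll B_0(K|v|)^{r+1}\qquad\text{for all }v .
\end{equation}
For $K|v|\le1/4$ this is Taylor's theorem. For $K|v|>1/4$, the function $\phi$ and each term of $P_r$ obey the bound separately. In particular, the entries need not be truncated.

Substitute $v=\zeta_{pq}/\sqrt n$ and $v=\zeta_{pq}'/\sqrt n$ in \eqref{eq:taylor} and take expectations.
\begin{itemize}
\item If $p=q$, the two expectations of $P_2$ agree. The exchange costs $O(B_0K^3n^{-3/2})$.
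\item If $p<q$ and the entries match to order $4$, the two expectations of $P_4$ agree. The exchange costs $O(B_0K^5n^{-5/2})$.
\item If $p<q$ and the entries match to order $3$, the quartic terms of $P_4$ add $O(B_1K^4n^{-2})$ to the previous cost, by \eqref{eq:phi}.
\end{itemize}
There are $n$ diagonal positions and fewer than $n^2$ others. Together with \eqref{eq:approx}, this gives
\[
|\E\Phi(\lambda(A_n))-\E\Phi(\lambda(A_n'))|\ll B_1n^{-\delta}\log(2n)+B_0K^5n^{-1/2}
\]
when four moments match, and the same bound with the extra term $B_1K^4$ when three moments match. Choose $\delta=1/12$ in the first case and $\delta=0$ in the second. This proves the theorem with $5\eps$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Apply Theorem \ref{thm:comp} to $\Phi(x):=G(x_{i_1},\dots,x_{i_k})$. With four matching moments we can take $B_0=B_1\ll_kn^{c_0}$, so the left side of \eqref{eq:four} is $O_{k,\eps}(n^{c_0-1/12+\eps})$. With three matching moments and $n$ large we can take $B_0=1$ and $B_1\ll_kn^{-2c_0}$, so it is $O_{k,\eps}(n^{-2c_0+\eps})$. Both bounds are $o(n^{-c_0})$ if $0<\eps<\min(c_0,\frac1{12}-2c_0)$.
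\end{proof}

\end{document}
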